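\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\def\QQ{{\mathbf Q}}
\def\ZZ{{\mathbf Z}}
\def\RR{{\mathbf R}}
\def\Tr{\operatorname{Tr}}
\let\epsilon\varepsilon
\let\phi=\varphi

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{Weinberg's conjecture over arbitrary ordered fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

The algebra $M_n(F)$ of matrices over a totally ordered field $F$ becomes a lattice-ordered algebra when it is ordered entry by entry. In 1966 Weinberg \cite{W} conjectured, for $F=\QQ$, that up to isomorphism this is the only lattice order in which the identity matrix is positive, and he proved this for $n=2$. The conjecture makes sense over every totally ordered field, and it has been established in two cases.

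The first is the case $n=2$, where Steinberg \cite{St} classified the lattice orders over an arbitrary $F$. The second is the case where $F$ is a subfield of $\RR$. There Ma and Wojciechowski proved the conjecture for all $n$ \cite{MW1} and went on to describe the lattice orders in which the identity is not positive \cite{MW2}. For $n\geq 3$ and a non-archimedean field, the results known to us require additional hypotheses on the order, such as the existence of a positive $n$-cycle (see \cite{St} and \cite{MZ}).

In section \ref{matrix} we prove the conjecture for every $n$ and every totally ordered field, and we classify the lattice orders without any assumption on the identity. A central simple $F$-algebra which is a lattice-ordered algebra is isomorphic to $M_n(F)$ with positive cone $M_n(F^+)S$, where $S$ is an invertible matrix with nonnegative entries. The classification extends to matrices over totally ordered division rings. In section \ref{semisimple} we show that a finite dimensional semisimple $F$-algebra can be lattice-ordered exactly when one of its simple factors is a matrix algebra over an ordered extension field of $F$. In particular a finite dimensional lattice-ordered division algebra is commutative. For total orders this is a theorem of Albert \cite{A}, which we use.

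As an ordered vector space, each of these algebras is a direct sum of totally ordered subspaces, its blocks. If the blocks were known to be lines, the order would be described by finitely many inequalities, and Tarski's principle would reduce the problem to $\RR$. For a subfield of $\RR$ the blocks become lines after completion, and the Perron--Frobenius theorem applies. That theorem underlies \cite{MW1}, as well as Schwartz's work \cite{Sc} on lattice-ordered fields. Over a non-archimedean field, blocks of higher dimension can survive completion, and the Perron--Frobenius theorem is false for operators on them. Section \ref{example} illustrates this.

Our main tool, Theorem \ref{perron}, says that a Perron--Frobenius theorem nevertheless holds for algebras. The proof is an induction on the rank of the natural valuation of $F$. We pass to the completion for the rank one valuation with which it is composed (section \ref{descent}). We then construct a norm whose residue algebra is lattice-ordered over the residue field (section \ref{corner}). Finally we lift the conclusion from the residue algebra, by an argument modelled on the elimination of the transient states of a finite Markov chain (section \ref{existence}).

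\section{Blocks and Perron idempotents}\label{blocks}

Let $F$ be a totally ordered field and $R$ its real closure. Vector spaces and algebras over $F$ are finite dimensional. Algebras are associative and need not have an identity. We write $V_L=V\otimes_FL$, and extend linear maps to $V_L$ without changing their names.

A \emph{vector lattice} is an ordered $F$-vector space which is a lattice. We write $|x|=x\vee(-x)$, and $x>0$ means $x\geq0$, $x\neq0$. Two elements are \emph{disjoint} if $|x|\wedge|y|=0$. An \emph{$\ell$-algebra} is an algebra which is a vector lattice and in which $x,y\geq 0$ implies $xy\geq0$. Then $|xy|\leq|x||y|$. A lattice order on an $F$-algebra always means an order making it an $\ell$-algebra over $F$. An \emph{$\ell$-domain} is a nonzero $\ell$-algebra in which $x,y>0$ implies $xy>0$.

A subspace $U$ is \emph{solid} if $x\in U$ and $|y|\leq|x|$ imply $y\in U$. It then has an \emph{order unit}, that is, an element $u\geq 0$ such that
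$$
U=\{x : |x|\leq cu\ \text{for some } c\in F\};
$$
one can take the sum of the moduli of a basis. Minimal solid subspaces or ideals are understood to be minimal among the nonzero ones. An element $x$ is \emph{infinitesimal} if there is $y$ with $c|x|\leq y$ for all $c\in F$. A vector lattice is \emph{archimedean} (over $F$) if $0$ is its only infinitesimal element.

The first two lemmas are classical (see \cite{C} and \cite{BP}).

\begin{Lemma}\label{conrad}
An archimedean vector lattice $V$ is the direct sum of its minimal solid subspaces $T_1,\ldots,T_m$. These are totally ordered, and $V$ is ordered coordinatewise.
\end{Lemma}

\begin{proof}
Every element $>0$ of a minimal solid subspace $T$ is an order unit of $T$. The positive and negative parts of $x\in T$ are disjoint, so one of them is zero, and $T$ is totally ordered. Elements of distinct minimal solid subspaces are disjoint. Hence the sum of these subspaces is direct and is ordered coordinatewise.

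Let $y\geq0$. Choose $t>0$ in $T_i$ with $t\not\leq y$. Then $y_i=y\wedge t$ is the largest element of $T_i$ below $y$, and $z=y-\sum y_i\geq0$. If $z\neq0$, the solid subspace generated by $z$ contains some $T_i$. Then $0<t'\leq z$ for some $t'\in T_i$, contrary to the maximality of $y_i$.
\end{proof}

We call the $T_i$ the \emph{blocks}, and denote by $x_i$ the coordinate of $x$ in $T_i$. We write $x\gg0$ if all $x_i>0$, that is, if $x$ is an order unit of $V$. An order preserving linear map from a block to an ordered vector space is zero or injective.

\begin{Lemma}\label{radical}
The infinitesimal elements of an $\ell$-algebra form a nilpotent solid ideal. Hence $\ell$-domains and semisimple $\ell$-algebras are archimedean.
\end{Lemma}

\begin{proof}
They clearly form a solid ideal $I$. Let $U\neq 0$ be a solid left ideal with order unit $v$. Then $U'=\{z : c|z|\leq v \text{ for all } c\in F\}$ is a strictly smaller solid left ideal. If $z\in U$ and $c|x|\leq y$ for all $c$, then $c|xz|\leq y|z|\in U$ for all $c$. Thus $IU\subset U'$, and the assertion follows by iteration.
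\end{proof}

A \emph{positive combination} is a nonempty finite linear combination with coefficients $>0$ in $R$. Let $V_R^+$ consist of $0$ and the positive combinations of elements $>0$ of $V$. The elementary theory of polyhedral cones is valid over any ordered field. In particular, given finitely many elements $>0$ of $V$, there is an $F$-linear form which is positive on each of them. So their positive combinations are nonzero, and $V_R^+\cap-V_R^+=0$.

Let $L$ be a finite field extension of $F$ and $\iota\colon L\to R$ an $F$-embedding. The \emph{idempotent of $\iota$} is the nonzero idempotent $e\in L_R$ with $be=\iota(b)e$ for all $b\in L$. It satisfies $\Tr(be)=\iota(b)$.

\begin{Lemma}\label{dual}
Suppose that the idempotent $e$ of $\iota$ is a positive combination of elements of a set $Q\subset L$. Then no $F$-embedding $L\to R$ other than $\iota$ is positive on $Q$. Moreover, $Q$ contains a basis $(b_i)$ of $L$ whose dual basis for the trace form satisfies $\iota(b_i^*)>0$.
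\end{Lemma}

\begin{proof}
The other embeddings vanish on $e$, which proves the first assertion. By Carath\'eodory's theorem, $e$ is a positive combination of linearly independent elements $b_i\in Q$. The coordinates of $e$ in any $F$-basis of $L$ are the images under $\iota$ of the dual basis, so none of them is zero. Hence the $b_i$ form a basis, and $\iota(b_i^*)>0$.
\end{proof}

\begin{Definition}
A nonzero archimedean $\ell$-algebra $C$ is \emph{primitive} if $ux\gg0$ and $xu\gg0$ whenever $u\gg0$ and $x>0$. A \emph{Perron idempotent} of $C$ is a nonzero idempotent $e\in C_R^+$ such that $Re$ is a two-sided ideal of $C_R$. We say that $F$ has \emph{property} (P) if every primitive $\ell$-algebra over $F$ has a Perron idempotent.
\end{Definition}

The word primitive is used here as for nonnegative matrices. A primitive algebra is an $\ell$-domain. All its blocks have the same dimension, since the maps $T_j\to T_l$, $x\mapsto(ux)_l$, are injective.

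If $e$ is a Perron idempotent, then $ex=xe=\chi(x)e$ for a homomorphism $\chi\colon C\to R$, which we call the \emph{Perron character}. For $x>0$ the element $ex$ is a nonzero element of $C_R^+$, so $\chi(x)>0$. A homomorphism $\psi\colon C\to R$ which is positive on all $x>0$ is equal to $\chi$, because $\psi(e)>0$ and $\psi(x)\psi(e)=\chi(x)\psi(e)$.

\begin{Proposition}\label{domain}
Suppose that $F$ has property {\rm(P)}, and let $A$ be an $\ell$-domain over $F$. There exist a subalgebra $K\subset A$ which is a field and an $F$-embedding $\chi\colon K\to R$, with idempotent $e\in K_R$, such that
\begin{enumerate}
\item $KAK\subset K$;
\item $\chi$ is positive on $\{x\in K : x>0\}$, and $e$ is a positive combination of elements of this set;
\item $\dim_R eJ_R\leq1$ for every minimal solid left ideal $J$ of $A$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We imitate the description of the minimal ideal of a finite semigroup. Let $u$ be an order unit of $A$. Fix a minimal solid right ideal $J'$, with order unit $v'$. For a minimal solid left ideal $J$ with order unit $v$, let $C(J)$ be the solid subspace with order unit $v'v$. Then
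$$
J'J\subset C(J)\subset J'\cap J.
$$
If $0<z\in J$, then $uz$ is an order unit of $J$ by minimality. As $v'u\leq cv'$ for some $c$, it follows that $v'z$ is an order unit of $C(J)$. So is $z'v$ for $0<z'\in J'$. Therefore $C(J)$ is primitive, both for the product of $A$ and for each product $x\circ y=xwy$ with $0<w\in A$.

Fix a minimal solid left ideal $J_0$. Let $e$ be a Perron idempotent of $C=C(J_0)$, with character $\chi$. Over an algebraic closure $\Omega$ of $F$, the distinct Galois conjugates of $e$ are orthogonal idempotents, each spanning an ideal. Their span is $K_\Omega$ for an ideal $K$ of $C$. Since they are permuted transitively, $K$ is a field. We have $KAK\subset J'J_0\subset C$, and multiplying by the identity of $K$ gives (1).

Write $e=\sum r_ix_i$ with $r_i>0$ and $0<x_i\in C$. The cone of all $(s_i)$ with $s_i\geq0$ and $\sum s_ix_i\in K_R$ is polyhedral and defined over $F$, so it is generated by points with coordinates in $F$. This gives (2).

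For (3), choose $0<w\in C$ and give $C(J)$ the product $x\circ y=xwy$. For $x\in C(J)$ we have $xw\in C$. The map $\psi(x)=\chi(xw)$ is a homomorphism for $\circ$, positive on all $x>0$. So it is the character of a Perron idempotent $e_1$ of $(C(J),\circ)$. Let $y\in eJ_R\subset C(J)_R$. Then $x\circ y=xwey=\psi(x)y$ for all $x\in C(J)$. Hence $y=e_1\circ y\in Re_1$.
\end{proof}

\section{Descent from the completion}\label{descent}

In this section $F$ is either a subfield of $\RR$, or has a convex valuation ring of rank one. In both cases the order topology is defined by an absolute value, and the completion $\hat F$ is an ordered field in which $F$ is dense. Let $\hat R\supset R$ be the real closure of $\hat F$. The field $F$ is cofinal in $\hat R$.

\begin{Proposition}\label{completion}
If $\hat F$ has property {\rm(P)}, then so does $F$.
\end{Proposition}

\begin{proof}
Let $C$ be primitive over $F$. For a block $T$, let $P_T$ be the closure in $T_{\hat F}$ of the positive cone of $T$, and let $I_T=P_T\cap-P_T$. Since $P_T\cup-P_T=T_{\hat F}$, the quotient $\hat T=T_{\hat F}/I_T$ is totally ordered. Its positive cone is closed, so it is archimedean. An element $t>0$ of $T$ is an order unit, so all elements of $T$ near $t$ are $>0$. Hence the image of $t$ in $\hat T$ is $>0$.

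The cone $\bigoplus P_T$ spans $C_{\hat F}$ and is closed under multiplication. Thus $I=\bigoplus I_T$ is an ideal, and $\hat C=C_{\hat F}/I$ is an $\ell$-algebra with blocks $\hat T$. It is primitive, because every element $>0$ of $\hat T$ lies above an element $>0$ of $T$. Let $\hat e$ be a Perron idempotent of $\hat C$ and $\chi$ its character. The values of $\chi$ on $C$ are algebraic over $F$, so they lie in $R$. Also $\chi$ is injective on each block of $C$.

We first lift $\hat e$. Let $\mathcal M$ be the algebra of operators on $C$ generated by the identity, the left and right multiplications, and the projections onto the blocks. Put $\Omega=R(\sqrt{-1})$ and
$$
M=\{x\in C_\Omega : \chi(\mathcal Mx)=0\}.
$$
This is the largest $\mathcal M$-stable subspace of $\ker\chi$. It is defined over $R$, and the same equations over $\hat R$ are satisfied by $I$.

If a Galois conjugate of $M$ lies in $\ker\chi$, it is contained in $M$, hence equal to $M$. Let $N$ be the intersection of the conjugates different from $M$, with $N=C_\Omega$ if there are none. It is an ideal defined over $R$. It contains the product of these conjugates, so $\chi(N)\neq0$. The space $N\cap M$ is defined over $F$, is stable under the projections, and lies in $\ker\chi$. Since $\chi$ is injective on the blocks, $N\cap M=0$.

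Over $\hat R$, therefore, $N$ maps injectively onto an ideal of $\hat C\otimes_{\hat F}\hat R$ on which $\chi$ is not zero. This ideal contains $\hat e$. The corresponding element $e$ of $C_{\hat R}$ satisfies
$$
xe=ex=\chi(x)e\quad(x\in C),\qquad \chi(e)=1.
$$
These linear equations have coefficients in $R$. They have only one solution, since two solutions satisfy $e=ee'=e'$. So $e\in C_R$.

It remains to show that $e\in C_R^+$. Let $\mathcal U\subset C_{\hat F}$ be the open set of elements whose image in $\hat C$ is $\gg0$. We have $\hat e=u\hat e/\chi(u)$ for $u\gg0$. Thus
$$
e=\sum r_iq_i+\sum s_jz_j,\qquad q_i\in\mathcal U,\quad z_j\in I,\quad 0<r_i,s_j\in\hat R.
$$
Choose $c>0$ in $F$ with $\sum s_j/c<r_1$, and substitute
$$
s_jz_j=(s_j/c)(q_1+cz_j)-(s_j/c)q_1.
$$
This expresses $e$ as a combination of elements of $\mathcal U$ with positive coefficients in $\hat R$. Writing one of these elements as an average of nearby ones, we may assume that they span $C_{\hat F}$. Such an expression persists when the elements are moved slightly, so we may take them in $\mathcal U\cap C$. The coefficients then solve a system of linear equations and inequalities over $R$, which consequently has a solution in $R$.
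\end{proof}

\begin{Corollary}\label{real}
Every subfield of $\RR$ has property {\rm(P)}.
\end{Corollary}

\begin{proof}
We may assume that $F=\RR$. The blocks are then lines. Left and right multiplication by an element $u\gg0$ of a primitive algebra $C$ are given by matrices with positive entries. By Perron's theorem, such a matrix has a positive eigenvector, unique up to scaling, and this vector spans its eigenspace.

Let $e\gg0$ be this vector for left multiplication by $u$. Right multiplications preserve the eigenspace, so $eC\subset\RR e$. Thus $e$ is also the positive eigenvector of right multiplication by $u$, and $Ce\subset\RR e$. A positive multiple of $e$ is idempotent.
\end{proof}

\section{An ordered field inside a primitive algebra}\label{corner}

In this section $F$ is complete for a rank one valuation with convex valuation ring $O$. We write $\|c\|$ for the absolute value. The residue field $k$ is ordered, and \emph{we assume that $k$ has property} (P).

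We use the following standard facts (see \cite{EP}). The absolute value extends uniquely to algebraic extensions. On $R$ it is again compatible with the order, and the residue field of $R$ is the real closure $\overline R$ of $k$. Since $k$ has characteristic zero, Ostrowski's theorem says that the degree of a finite extension of $F$ is the product of its ramification index and its residue degree.

Norms on vector spaces are ultrametric and compatible with $\|\cdot\|$. Any two are equivalent. A norm on a vector lattice is \emph{monotone} if $|x|\leq|y|$ implies that the norm of $x$ is at most that of $y$. In that case the norm of a sum of elements $\geq0$ is the largest of their norms.

\begin{Lemma}\label{blocknorm}
Each nonzero totally ordered archimedean vector lattice $T$ can be given a monotone norm $\|\cdot\|_0$ in such a way that every order preserving linear isomorphism between two such spaces multiplies norms by a constant.
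\end{Lemma}

\begin{proof}
Suppose that $\|F^*\|$ is dense, and fix $t>0$ in $T$. Then
$$
\|x\|_0=\inf\{\|c\| : |x|\leq ct\}
$$
is a monotone norm. Let $\nu$ be any monotone norm and let $c>0$. If $\|c\|\nu(t)>\nu(x)$ then $|x|\leq ct$, and if $|x|\leq ct$ then $\|c\|\nu(t)\geq\nu(x)$. Hence $\nu(x)=\nu(t)\|x\|_0$. So all monotone norms are proportional, which proves the assertion.

Suppose that the valuation is discrete, with uniformizer $s$. Call two nonzero elements of $T$ equivalent if the modulus of each is bounded by an $O$-multiple of the modulus of the other. The classes are totally ordered, and $s^{\ZZ}$ acts on them with orbits unbounded in both directions. Representatives of distinct orbits are linearly independent, so the number $d$ of orbits is finite. The classes can therefore be numbered by $\ZZ$ in decreasing order, and $s$ then acts by adding $d$. Give the class numbered $n$ the norm $\|s\|^{n/d}$. An order preserving isomorphism acts on the numbers by a translation, as required.
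\end{proof}

Fix a primitive $\ell$-algebra $C$ over $F$, and put $\|x\|_0=\max_j\|x_j\|_0$. A nonzero order preserving linear map between two of its blocks is an isomorphism. Applying Lemma \ref{blocknorm} in each variable, we obtain constants $c_{ijl}\geq0$ with
\begin{equation}\label{tropical}
\|(xy)_l\|_0=\max_{i,j}c_{ijl}\|x_i\|_0\|y_j\|_0\qquad(x,y\geq0).
\end{equation}
Let $\rho(x)=\lim\|x^n\|_0^{1/n}$. This is the largest absolute value of an eigenvalue of $x$. Since $C$ is an $\ell$-domain, (\ref{tropical}) gives $\delta>0$ with $\|xy\|_0\geq\delta\|x\|_0\|y\|_0$ for $x,y\geq0$. Hence
\begin{equation}\label{radius}
\rho(x)\geq\delta\|x\|_0\qquad(x\geq0).
\end{equation}

\begin{Lemma}\label{pure}
There is an idempotent $\epsilon\in C$ with the following properties. Let $B=\epsilon C\epsilon$ and $Q=\{b\in B : b\gg0\}$. Then $Q$ is not empty, and for $b\in Q$ all e  igenvalues of left multiplication by $b$ on $B$ have absolute value $\rho(b)$.
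\end{Lemma}

\begin{proof}
For $a\gg0$, let $\epsilon_a$ be the spectral idempotent belonging to the eigenvalues of absolute value $\rho(a)$. It lies in $aF[a]$, since $F$ is complete. By (\ref{tropical}) and primitivity, every coordinate of $a^n=a\cdot a^{n-1}$ has norm at least a fixed positive multiple of $\rho(a)^n$. On the other hand $\|a^n-\epsilon_aa^n\|_0=o(\rho(a)^n)$. Thus $\epsilon_aa^n\gg0$ for large $n$.

Choose $a$ so that $\dim\epsilon_aC\epsilon_a$ is minimal, and put $\epsilon=\epsilon_a$. If $b\in Q$ then $\epsilon_b\in B$, so $\epsilon_b=\epsilon$.
\end{proof}

The set $Q$ is closed under sums and products, and its elements are invertible in $B$. If $r=\dim B$ and $\det b$ is the determinant of left multiplication on $B$, then
\begin{equation}\label{det}
\rho(b)^r=\|\det b\|\qquad(b\in Q).
\end{equation}
So $\rho$ is multiplicative on $Q$. It is monotone, since $b\leq b'$ implies $b^n\leq b'^n$. Expanding $(b+b')^n$ into words and applying (\ref{radius}) to each word, we find
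\begin{equation}\label{max}
\rho(b+b')=\max(\rho(b),\rho(b'))\qquad(b,b'\in Q).
\end{equation}

By (\ref{det}) we can fix $q\in Q$ with $\rho(q)=1$. For $x,y\in C$ define
$$
\pi(x)=qxq,\qquad x*y=xq^2y,\qquad \|x\|=\rho(\pi(|x|)).
$$
Then $\pi\colon(C,*)\to B$ is a surjective homomorphism, and it sends the elements $>0$ into $Q$.

\begin{Lemma}\label{norm}
\begin{enumerate}
\item The function $\|\cdot\|$ is a monotone norm on $C$. On each block it is proportional to $\|\cdot\|_0$.
\item We have $\|x*y\|\leq\|x\|\|y\|$, with equality if $x,y\geq0$.
\item If $b\in Q$ and $x\geq0$, then $\|b\|=\rho(b)$ and $\|bx\|=\|xb\|=\|b\|\|x\|$.
\item The norm is submultiplicative on $B$. Left or right multiplication by $b\in Q$ multiplies norms on $B$ by $\|b\|$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The first part of (1) follows from (\ref{max}). For $x>0$ in a given block, (\ref{tropical}) shows that $\|(qxq)^n\|_0/\|x\|_0^n$ does not depend on $x$. This gives the second part. Assertions (2) and (3) follow from (\ref{det}) and $|xy|\leq|x||y|$.

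Let $b\in Q$. By Lemma \ref{pure} and the Cayley--Hamilton theorem,
$$
\epsilon=\sum_{j\geq1}c_jb^j\quad\text{with}\quad\|c_j\|\leq\|b\|^{-j}.
$$
By (3), multiplication on either side by $b$, $\epsilon$ or $b^{-1}$ has operator norm at most $\|b\|$, $1$ or $\|b\|^{-1}$ respectively. This proves the second part of (4). The first follows from (2), because $bb'=(bq^{-2})*b'$ for $b,b'\in B$.
\end{proof}

The set $\Theta$ of norms of nonzero elements of $C$ is $\rho(Q)$. It is a semigroup containing $\|F^*\|$, and by (\ref{det}) it is a group.

Let
$$
\overline C=\{x : \|x\|\leq1\}/\{x : \|x\|<1\},
$$
with the product induced by $*$. It is a finite dimensional $k$-algebra, and it is the direct sum of the totally ordered residue spaces $\overline T_j$ of the blocks. Some of these may be zero. By Lemma \ref{norm}(2), $\overline C$ is an $\ell$-domain over $k$. By Lemma \ref{radical}, its blocks are the nonzero $\overline T_j$.

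Define $\overline B$ in the same way, using the original product of $B$. The map $\pi$ induces a surjective homomorphism $\overline\pi\colon\overline C\to\overline B$.

\begin{Proposition}\label{field}
The algebra $B$ is a field. There is an isometric $F$-embedding $\iota\colon B\to R$ which is positive on $Q$, and whose idempotent $e$ is a positive combination of elements of $Q$.
\end{Proposition}

\begin{proof}
Let $\overline Q\subset\overline B$ be the set of residues of the elements of norm one in $Q$. It consists of units. Apply Proposition \ref{domain} to $\overline C$, obtaining a field $\overline K$ with an embedding $\overline\chi$ in $\overline R$, and choose $0<z\in\overline K$. Then $\overline\pi(z)\in\overline Q$, so
$$
\overline B=\overline\pi(z*\overline C*z)\subset\overline\pi(\overline K).
$$
Thus $\overline\pi$ maps $\overline K$ isomorphically onto $\overline B$. Let $\overline\iota\colon\overline B\to\overline R$ correspond to $\overline\chi$, and order $\overline B$ by means of $\overline\iota$.

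If $\overline b\in\overline Q$, then $\overline\pi(z*\overline b*z)=\overline\pi(z)^2\overline q^{\,2}\overline b$ is positive, so $\overline b$ is positive. By Proposition \ref{domain}(2), the idempotent of $\overline\iota$ is a positive combination of elements of $\overline Q$.

Conjugation by $t\in Q$ is an isometry of $B$, so it induces a $k$-automorphism of $\overline B$. Choose $t'\in Q$ with $\|tt'\|=1$. The formula $tbt^{-1}=(tbt')(tt')^{-1}$ shows that this automorphism sends $\overline Q$ to positive elements. By Lemma \ref{dual}, it is the identity.

For $0\neq b\in B$, choose $t\in Q$ with $\|t\|=\|b\|$. Write $b\succ0$ if the residue of $t^{-1}b$ is positive. This does not depend on $t$, because $t^{-1}t_1=(t't)^{-1}(t't_1)$ for any other choice $t_1$. Exactly one of $b$ and $-b$ is $\succ0$, and sums of elements $\succ0$ are $\succ0$. The identity
$$
(tt_1)^{-1}bb_1=t_1^{-1}(t^{-1}b)t_1\cdot t_1^{-1}b_1
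$$
shows that the norm of $B$ is multiplicative and that products of elements $\succ0$ are $\succ0$. So $B$ is a totally ordered division ring of finite dimension over its center. By Albert's theorem \cite{A}, such a ring is commutative. Let $\iota$ be the order preserving $F$-embedding of $B$ in $R$. It is isometric, it is positive on $Q$, and it reduces to $\overline\iota$.

By Lemma \ref{dual}, there are $b_i\in Q$ and $c_i\in B$ of norm one whose residues are dual bases of $\overline B$, with $\overline\iota(\overline c_i)>0$. Choose $t_1,\ldots,t_g\in Q$ whose norms represent $\Theta/\|F^*\|$. By Ostrowski's theorem, the $t_\nu b_i$ form an orthogonal basis of $B$. Write
$$
e=\sum_{\nu,i}r_{\nu i}\,\frac{t_\nu b_i}{\iota(t_\nu)}.
$$
The relation $\Tr(be)=\iota(b)$, applied to $b=t_\mu^{-1}c_j$, gives
$$
\iota(c_j)=\sum_{\nu,i}r_{\nu i}G_{\nu i,\mu j},\qquad
G_{\nu i,\mu j}=\iota(t_\mu/t_\nu)\Tr(t_\nu t_\mu^{-1}b_ic_j).
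$$
We have $\|\Tr(b)\|\leq\|b\|$, and the inequality is strict if $\|b\|\notin\|F^*\|$. If $\|b\|\leq1$, the residue of $\Tr(b)$ is $g\Tr_{\overline B/k}(\overline b)$. Hence $G$ reduces to $g$ times the identity matrix. Therefore $r_{\mu j}$ has residue $\overline\iota(\overline c_j)/g>0$.
\end{proof}

\section{Existence of Perron idempotents}\label{existence}

We keep the hypotheses and notation of section \ref{corner}. We know that $eC_Re=Re$, and we must show that $eC_R=Re$.

The dual of $eC_R$ is the $R$-vector space $\mathcal H$ of $F$-linear maps $\tau\colon C\to R$ such that $\tau(bx)=\iota(b)\tau(x)$ for $b\in B$ and $x\in C$. Every $\tau\in\mathcal H$ satisfies
\begin{equation}\label{eigen}
\tau(ex)=\tau(x),\qquad\tau(z*x)=\iota(\pi(z))\,\tau(x)\qquad(x,z\in C).
\end{equation}
One element of $\mathcal H$ is $\tau_0(x)=\iota(\epsilon x\epsilon)$. For $x>0$ we have $\tau_0(x)>0$ and $\|\tau_0(x)\|=\|x\|$.

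Write $j\to l$ if there exist $z>0$ in $C$ and $x>0$ in $T_j$ such that
$$
\|(z*x)_l\|=\|z\|\|x\|.
$$
We may take $z$ in a block $T_i$. By Lemmas \ref{blocknorm} and \ref{norm}(1), the equality then holds for all $z>0$ in $T_i$ and all $x>0$ in $T_j$. Moreover, for fixed $x$ the map $z\mapsto(z*x)_l$ is an isomorphism of $T_i$ onto $T_l$.

The relation $\to$ is transitive, and every index has an outgoing arrow. Call $j$ \emph{recurrent} if $j\to l$ implies $l\to j$, and \emph{transient} otherwise. Every index has an arrow to a recurrent index. No recurrent index has an arrow to a transient one. Let $p_r$ and $p_t$ be the projections onto the sums of the recurrent and of the transient blocks.

\begin{Lemma}\label{transient}
There is $\theta>0$ in $R$ with $\|\theta\|<1$ such that $\tau_0(p_t(ey))\leq\theta\,\tau_0(y)$ for all $y\in C_R^+$.
\end{Lemma}

\begin{proof}
Let $0<x\in C$, and put $y=ex\in C_R^+$. Let $l$ be transient, and let $z>0$ give an arrow from $l$ to a recurrent index. Put $b=q^3zq^2\in Q$. Then $bw=q*z*w$ for all $w$, and $\|b\|=\|z\|$. Since $by=\iota(b)y$, we have
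$$
\tau_0(p_r(by))=\iota(b)\tau_0(p_ry)=\tau_0(b\,p_ry).
$$
Subtracting $\tau_0(p_r(b\,p_ry))$ from both sides gives
$$
\tau_0(p_r(b\,p_ty))=\tau_0(p_t(b\,p_ry)).
$$
Expand $y$ as a positive combination of elements $>0$ of the blocks. All the resulting terms are $\geq0$, so there is no cancellation. By the choice of $z$, the left side has absolute value at least $\|b\|\|\tau_0(y_l)\|$. The right side has absolute value less than $\|b\|\|\tau_0(y)\|=\|b\|\|x\|$. This holds for each transient $l$, so
$$
\|\tau_0(p_t(ex))\|<\|x\|.
$$

By Proposition \ref{field} and Lemma \ref{blocknorm}, the ratio of these two numbers is constant for $x>0$ in a given block. Take $\theta>0$ with $\|\theta\|$ less than $1$ and greater than these finitely many ratios. The required inequality then holds on the positive part of each block, hence on $C_R^+$.
\end{proof}

\begin{Lemma}\label{constant}
Suppose that $\tau\in\mathcal H$ satisfies $\|\tau(x)\|\leq\|x\|$ for all $x\in C$. For $x>0$, let $f(x)\in\overline R$ be the residue of $\tau(x)/\tau_0(x)$. Then $f$ is constant on the elements $>0$ of each recurrent block.
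\end{Lemma}

\begin{proof}
Let $j$ be recurrent, and put $J=\bigoplus_{j\to l}\overline T_l$. This is a solid left ideal of $\overline C$. Given $x>0$ in $T_j$, choose $t>0$ with $\|t\|\|x\|=1$. Then $t*x$ has a residue $>0$ in $J$, and $f(x)=f(t*x)$ by (\ref{eigen}).

The ideal $J$ is minimal. Indeed, let $\overline T_l$ and $\overline T_{l'}$ be nonzero summands, and let $w>0$ in $T_l$ have norm one. Since $l\to l'$, there is $z>0$ with $\|(z*w)_{l'}\|=\|z\|=1$.

The maps $\tau$, $\tau_0$ and $\iota\pi$ reduce to maps $\overline\tau,\overline\tau_0,\psi\colon\overline C\to\overline R$. Let $\overline e$ be the idempotent given by Proposition \ref{domain} for $\overline C$. The homomorphism $\psi$ is positive on the elements $>0$, so $\psi(\overline e)=1$. By (\ref{eigen}), the restrictions of $\overline\tau$ and $\overline\tau_0$ to $J_{\overline R}$ factor through $y\mapsto\overline e*y$. By Proposition \ref{domain}(3) they are proportional, and the lemma follows.
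\end{proof}

\begin{Proposition}\label{lift}
The element $e$ is a Perron idempotent of $C$.
\end{Proposition}

\begin{proof}
The properties of $B$, $q$, $\iota$ and the norm are symmetric in left and right. So it suffices to prove that $\dim\mathcal H=1$. Suppose not. Then there is a nonzero $\tau\in\mathcal H$ with $\tau(q)=0$.

Each block is isometric, by $x\mapsto\epsilon x\epsilon$, to a subspace of $B$. Since $B$ has an orthogonal basis, Gaussian elimination gives one for the block. Hence $\|\tau(x)\|/\|x\|$ attains its maximum on $C\setminus\{0\}$, at some $x>0$. Scale $\tau$ so that this maximum is $1$. The function $f$ of Lemma \ref{constant} is then not identically zero, while $f(q)=0$.

We have
$$
\tau(x)=\tau(p_r(ex))+\tau(p_t(ex)).
$$
If $f$ had the same value on all recurrent blocks, this formula and Lemma \ref{transient} would show that $f$ is constant. So $f$ takes at least two values on the recurrent blocks. Choose $c\in R$ whose residue lies between two of these finitely many values and equals none of them. Replace $\tau$ by $\tau-c\tau_0$. Then $\tau$ has a constant nonzero sign on the elements $>0$ of each recurrent block, and both signs occur. Write $p_r=p_++p_-$ according to these signs.

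Let $U$ be left multiplication by $e$ on $C_R$, and put
$$
W=Up_t,\qquad G_n=1+W+\cdots+W^{n-1}.
$$
These operators preserve $C_R^+$. On this cone $\pm\tau$ is bounded by a fixed multiple of $\tau_0$. By Lemma \ref{transient}, therefore, $\tau W^ny$ and $\tau p_+W^ny$ tend to $0$ in $R$ for every $y\in C_R^+$.

From $\tau=\tau U$ we obtain $\tau=\tau p_r+\tau W$, and so $\tau=\tau p_rG_n+\tau W^n$. Applying this to $Up_+e$ gives
$$
\tau p_+e=\tau p_+G_nUp_+e+\tau p_-G_nUp_+e+o(1).
$$
Since $Up_re=e-We$, the first term on the right is at most
$$
\tau p_+G_nUp_re=\tau p_+(e-W^ne)=\tau p_+e+o(1).
$$
The second term is at most $\tau p_-Up_+e$. This number does not depend on $n$. It is strictly negative, because $e$, and hence by primitivity $Up_+e$, is a positive combination of elements $\gg0$. For large $n$ we have a contradiction.
\end{proof}

\begin{Theorem}\label{perron}
Every primitive $\ell$-algebra over a totally ordered field has a Perron idempotent.
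\end{Theorem}

\begin{proof}
Suppose first that $F$ has only finitely many, say $h$, proper convex valuation rings. We use induction on $h$. If $h=0$, then $F$ is a subfield of $\RR$, and Corollary \ref{real} applies. If $h>0$, the largest of these rings has rank one. Its residue field has $h-1$ proper convex valuation rings, so it has property (P). It is also the residue field of $\hat F$. By Proposition \ref{lift}, $\hat F$ has property (P), and by Proposition \ref{completion} so does $F$.

Now let $F$ be arbitrary and $C$ primitive. Choose a basis in each block. Let $F_0$ be the field generated by the structure constants, and $C_0$ the $F_0$-span of these bases, with the induced order. Then $C_0$ is an $\ell$-domain over $F_0$, so it is archimedean by Lemma \ref{radical}. Its blocks are therefore the $T_j\cap C_0$, and it is primitive. The natural valuation of $F_0$ is trivial on $\QQ$, so its rank is at most the transcendence degree of $F_0$, which is finite. Hence $C_0$ has a Perron idempotent, and this is also one for $C$.
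\end{proof}

Thus Proposition \ref{domain} holds over every totally ordered field.

\section{Lattice orders on matrix algebras}\label{matrix}

\begin{Lemma}\label{twist}
Let $M$ be a semisimple $\ell$-algebra whose only nonzero solid ideal is $M$. There is an invertible $u\gg0$ such that $M$ is an $\ell$-domain for the product $x*y=xuy$.
\end{Lemma}

\begin{proof}
Adding a suitable small multiple of the identity to an order unit gives an invertible order unit $u$. For $x>0$, the solid subspace generated by $uxu$ is a nonzero ideal, so $uxu\gg0$. Choose $c$ with $u^2\leq cu$. If $x,y>0$ and $xuy=0$, then
$$
0\leq(uxu)(uyu)\leq c\,u(xuy)u=0.
$$
This would imply $M^2=0$, which is impossible.
\end{proof}

The map $x\mapsto xu$ is an isomorphism of algebras from $(M,*)$ to $M$. We write $M_n(F^+)$ for the set of matrices with entries $\geq0$, and $E_{ij}$ for the matrix units.

\begin{Theorem}\label{weinberg}
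Let $F$ be a totally ordered field, and let $A$ be a central simple $F$-algebra which is an $\ell$-algebra. There is an isomorphism $A\cong M_n(F)$ which carries the positive cone onto $M_n(F^+)S$, for some invertible matrix $S\in M_n(F^+)$. Every such $S$ defines a lattice order.

If $1>0$, the cone is $M_n(F^+)$. Thus Weinberg's conjecture holds over $F$.
\end{Theorem}

\begin{proof}
Apply Proposition \ref{domain} to the $\ell$-domain $(A,*)$ of Lemma \ref{twist}. The field $K=1_K*A*1_K$ is a corner of a central simple algebra, so it is central. Hence $K=F1_K$ and $e=1_K>0$. Also $A\cong M_n(F)$, and $e$ has rank one. Write $e=vf$, where $v$ is a column vector, $f$ is a row vector and $fuv=1$.

The space $e*A$ consists of the matrices $vg$, with $g$ a row vector. We claim that it is a sublattice. If $y=e*y$, then $w=e*|y|-|y|$ satisfies $w\geq0$ and $e*w=0$. So $w=0$, as claimed. The map $y\mapsto y*e\in Fe$ is positive on all $y>0$, so the blocks of $e*A$ are lines.

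Thus $e*A$ has a basis of pairwise disjoint elements $vg_1,\ldots,vg_n>0$. In the same way, $A*e$ has a basis of pairwise disjoint elements $v_1f,\ldots,v_nf>0$. The elements
$$
v_ig_j=(v_if)*(vg_j)
$$
are $>0$ and form a basis of $A$.

Suppose that $x>0$ lies below both $v_ig_j$ and $v_kg_l$. Then $e*x>0$ lies below multiples of $vg_j$ and of $vg_l$, so $j=l$. Considering $x*e$ gives $i=k$. Hence the $v_ig_j$ are pairwise disjoint, and $A$ is ordered coordinatewise in this basis.

Take the $v_i$ as the standard basis of $F^n$, and let $S$ be the matrix with rows $g_j$. Then $v_ig_j=E_{ij}S$. The formula $E_{ij}S\cdot E_{kl}S=S_{jk}E_{il}S$ shows that $M_n(F^+)S$ is closed under multiplication exactly when $S\in M_n(F^+)$. If this cone contains $1$, then $S^{-1}\in M_n(F^+)$ as well, and so $M_n(F^+)S=M_n(F^+)$.
\end{proof}

\begin{Corollary}\label{skew}
Let $D$ be a totally ordered division ring with center $Z$. Suppose that $M_n(D)$ is a lattice-ordered ring whose positive cone is stable under left and right multiplication by the positive elements of $D$. After conjugation by an element of $GL_n(Z)$, the cone is $M_n(D^+)S$ for an invertible $S\in M_n(Z^+)$. If $1>0$, it is $M_n(D^+)$.
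\end{Corollary}

\begin{proof}
Conjugation by a positive element of $D$ is a lattice automorphism. The common fixed set $M_n(Z)$ is therefore a sublattice, and it is an $\ell$-algebra over $Z$. By Theorem \ref{weinberg}, we may assume that the $E_{ij}S$ are positive and pairwise disjoint. Multiples of disjoint elements by elements of $D$ are disjoint. Since the $E_{ij}S$ form a $D$-basis of $M_n(D)$, the order is coordinatewise in this basis.
\end{proof}

\section{A criterion for a semisimple algebra to admit a lattice order}\label{semisimple}

\begin{Proposition}\label{division}
A finite dimensional division algebra which is an $\ell$-algebra over a totally ordered field is commutative. Its order extends in exactly one way to a total order of the field.
\end{Proposition}

\begin{proof}
The algebra is archimedean by Lemma \ref{radical}. Let $u\gg0$ and $x>0$. The solid subspaces generated by $ux$ and by $xu$ are nonzero one-sided ideals, so the algebra is primitive. Its Perron character embeds it in $R$. We saw in section \ref{blocks} that no other embedding is positive on all $x>0$.
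\end{proof}

\begin{Theorem}\label{criterion}
A nonzero finite dimensional semisimple algebra $A$ over a totally ordered field $F$ admits a lattice order if and only if one of its simple factors is isomorphic to $M_n(K)$, where $K$ is a field to which the order of $F$ extends. In that case $A$ has an $F$-basis with nonnegative structure constants.
\end{Theorem}

\begin{proof}
Suppose that $A$ is an $\ell$-algebra. A minimal solid ideal $M$ is a product of simple factors of $A$. By Lemma \ref{twist} and Proposition \ref{domain}, some corner of $M$ is a field $K$ which embeds in $R$. The simple factor containing this corner is $M_n(K)$.

Conversely, let $A=M_n(K)\times A'$ with $K$ totally ordered. Then $K$ is primitive. By Theorem \ref{perron} and Lemma \ref{dual}, it has a basis $(b_i)$ with $b_i>0$ and $b_i^*>0$. Some linear form on $K$ is positive on all the products $b_ib_jb_l^*$. Write this form as $x\mapsto\Tr(cx)$. Then
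$$
(cb_i)(cb_j)=\sum_l\Tr(cb_ib_jb_l^*)\,cb_l.
$$
Replacing $b_i$ by $cb_i$, we may assume that all structure constants of $K$ are strictly positive.

Let $a_1,\ldots,a_m$ be a basis of $A'$, and put $a_0=-(a_1+\cdots+a_m)$. For $\delta>0$ in $F$, the elements
$$
(b_iE_{kl},0)\ \ \text{for }(i,k,l)\neq(1,1,1),\qquad
(b_1E_{11},\delta a_\nu)\ \ \text{for }0\leq\nu\leq m
$$
form a basis of $A$. The mean of the last $m+1$ of them is $(b_1E_{11},0)$.

A product of two basis elements is $0$, or $(b_ib_jE_{kl},0)$, or $(b_1^2E_{11},\delta^2a_\mu a_\nu)$. In the first two cases its coordinates are $\geq0$. In the last case it lies in $KE_{11}\times A'$. Its coordinates in that subspace differ by $O(\delta)$ from those of $(b_1^2E_{11},0)$, which are strictly positive and independent of $\delta$. So for small $\delta$ all structure constants are $\geq0$, and the coordinatewise order is a lattice order.
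\end{proof}

\section{An example where the blocks are not lines over any subfield}\label{example}

Let $F=\RR((s))$ with $s$ positive and infinitesimal, and let $E=F(\sqrt s)$ with $\sqrt s>0$. The field $F$ is complete, and $E$ is a block of dimension two over $F$. The maps
$$
a+b\sqrt s\longmapsto\lambda a+\mu b\sqrt s\qquad(0<\lambda,\mu\in\RR)
$$
preserve the order, and so does multiplication by $\sqrt s$. These maps and their composites span $\operatorname{End}_F(E)$. So the order preserving endomorphisms of $E$ are the positive cone of a directed partial order on $M_2(F)$. In this order $1>0$, and every element $>0$ is invertible. Thus the positive element of rank one found in the proof of Theorem \ref{weinberg} need not exist for a directed order. Also, the identity of $E$ sends every $x>0$ to an order unit, and yet it has no simple eigenvalue.

Now let $\phi(a+b\sqrt s)=a+(1+s)b\sqrt s$. In $C=E\times E$ put
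$$
T_\pm=\{(x,\pm\tfrac12\phi(x)) : x\in E\}.
$$
Order each $T_\pm$ by the sign of $x$, and order $C=T_+\oplus T_-$ coordinatewise. Take two elements of $T_+\cup T_-$ with first entries $x,y>0$. The two coordinates of their product have first entries
$$
\tfrac12xy\pm\tfrac14\phi^{-1}(\phi(x)\phi(y)).
$$
Both are positive, because $\phi$ preserves leading terms. So $C$ is a primitive $\ell$-algebra.

The only subfields of $C$ which properly contain $F$ are generated by $(\sqrt s,\sqrt s)$ and by $(\sqrt s,-\sqrt s)$. Neither of them preserves $T_+$. So the blocks of a primitive algebra cannot always be turned into lines by completing the ground field, or by enlarging it inside the center. The Perron idempotent of $C$ is that of the order preserving embedding of the first factor in $R$.

\begin{thebibliography}{MW2}

\bibitem[A]{A} A. A. Albert, \emph{On ordered algebras}, Bull. Amer. Math. Soc. 46 (1940), 521--522.

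\bibitem[BP]{BP} G. Birkhoff and R. S. Pierce, \emph{Lattice-ordered rings}, An. Acad. Brasil. Ci. 28 (1956), 41--69.

\bibitem[C]{C} P. Conrad, \emph{Some structure theorems for lattice-ordered groups}, Trans. Amer. Math. Soc. 99 (1961), 212--240.

\bibitem[EP]{EP} A. J. Engler and A. Prestel, \emph{Valued Fields}, Springer, 2005.

\bibitem[MW1]{MW1} J. Ma and P. J. Wojciechowski, \emph{A proof of Weinberg's conjecture on lattice-ordered matrix algebras}, Proc. Amer. Math. Soc. 130 (2002), 2845--2851.

\bibitem[MW2]{MW2} J. Ma and P. J. Wojciechowski, \emph{Lattice orders on matrix algebras}, Algebra Universalis 47 (2002), 435--441.

\bibitem[MZ]{MZ} J. Ma and Y. Zhang, \emph{Lattice-ordered matrix rings over totally ordered rings}, Order 31 (2014), 45--54.

\bibitem[Sc]{Sc} N. Schwartz, \emph{Lattice-ordered fields}, Order 3 (1986), 179--194.

\bibitem[St]{St} S. A. Steinberg, \emph{On the scarcity of lattice-ordered matrix algebras II}, Proc. Amer. Math. Soc. 128 (2000), 1605--1612.

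\bibitem[W]{W} E. C. Weinberg, \emph{On the scarcity of lattice-ordered matrix rings}, Pacific J. Math. 19 (1966), 561--571.

\end{thebibliography}

\end{document}
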